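\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\renewcommand*{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\AS}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title{The Biane--Cheballah conjecture on GOGAm pentagons and square ice in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Biane and Cheballah that Gog and GOGAm pentagons of the same shape are equinumerous. We also show that the apex entry has the same distribution on the two families. Their conjecture on left trapezoids is a special case.

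The proof passes through a third family, which is free-fermionic. GOGAm pentagons are mapped onto it by a piecewise-linear bijection built from last passage times. Gog pentagons are compared with it through a Littlewood identity for square ice with a frozen staircase.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alternating sign matrices are equinumerous with totally symmetric self-complementary plane partitions \cite{And94,Zei96,Kup96}. The former are configurations of square ice, an interacting six-vertex model. The latter are families of non-intersecting paths and are counted by Pfaffians. Both can be written as triangular arrays, called Gog and Magog triangles. The equality persists when only some diagonals of the arrays are kept, and this is how GOE Tracy--Widom fluctuations were found in square ice \cite{ACJ23}. It is therefore natural to ask which parts of the two arrays can be matched.

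Biane and Cheballah \cite{BC13,BC16} proposed an answer. They applied the Sch\"utzenberger involution to Magog triangles and called the results GOGAm triangles. They conjectured that Gog and GOGAm triangles have equally many restrictions to any pentagon obtained by cutting the triangle parallel to its three sides. In this paper we prove this conjecture in a refined form (Theorem \ref{th:A}).

The case of right trapezoids is Zeilberger's theorem \cite{Zei96}, conjectured in \cite{MRR86}. Bijections are known for right trapezoids with at most two diagonals \cite{BC12,Bet16}, for left trapezoids with at most two diagonals \cite{BC13}, and for the first three rows \cite{BC16}. For whole triangles, the distribution of the apex follows from \cite{FZJ08}. Fischer \cite{Fis18} gave constant term formulas for Gog pentagons. To our knowledge the conjecture was open already for left trapezoids. One obstacle, pointed out in \cite{BC13}, is that the Magog triangles corresponding to left GOGAm trapezoids have no apparent simple description.

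Our approach comes from the work of Barraquand, Borodin, Corwin and Wheeler \cite{BBCW18} on the stochastic six-vertex model in a half-quadrant. They use a refined Littlewood identity \cite{BWZJ15,Rai18} in which a single Pfaffian evaluates both an interacting sum and a sum of Schur functions. An observable can then be moved from the interacting model to a free-fermionic one. Square ice is not stochastic, so we need a different identity, but the mechanism is the same. We combine two relations.

The first relation is between Gog pentagons and non-intersecting paths. A Gog pentagon is a configuration of square ice with a reflecting wall, a free end and a frozen staircase. We evaluate the sum over the free end by a Littlewood identity (Theorem \ref{th:Littlewood}). Its only complicated factor also appears in the Pfaffian for non-intersecting paths near a wall. As a result, the integral formulas for the two models have the same symmetrization.

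The second relation is between GOGAm pentagons and the same non-intersecting paths. The GOGAm inequalities are bounds on last passage times. We peel off these times one layer at a time, and after each layer we discard a diagonal that turns out to be redundant (Lemma \ref{lem:peel}). This takes the place of the Sch\"utzenberger involution and removes the obstacle mentioned above.

\subsection*{Gog and GOGAm pentagons}
A \emph{Gelfand--Tsetlin triangle} of size $N$ is an array of positive integers $a=(a_{i,c})_{1\le c\le i\le N}$ with $a_{i+1,c}\le a_{i,c}\le a_{i+1,c+1}$. Its \emph{apex} is $a_{1,1}$. It is a \emph{Gog triangle} if its rows increase strictly and $a_{N,c}=c$ for all $c$. It is a \emph{Magog triangle} if $a_{i,i}\le i$ for all $i$. It is a \emph{GOGAm triangle} if its image $Sa$ under the Sch\"utzenberger involution is a Magog triangle. All that we need about $S$ is the explicit formula \eqref{eq:Schutz}.

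For $1\le k,l,n\le N$, an $(N,k,l,n)$ \emph{Gog pentagon} is an array obtained by restricting some Gog triangle of size $N$ to the cells
\[
\{(i,c):\ c\le k,\quad i-c<l,\quad i\le n\}.
\]
\emph{GOGAm pentagons} are defined in the same way. The case $l=n=N$ gives left trapezoids, and the case $k=n=N$ gives right trapezoids.

\begin{theoremintro}[proved in Section \ref{sec:count}]\label{th:A}
For all $1\le k,l,n,v\le N$, the number of $(N,k,l,n)$ Gog pentagons with apex $v$ equals the number of $(N,k,l,n)$ GOGAm pentagons with apex $v$.
\end{theoremintro}

Summing over $v$ proves Conjectures 7.2 and 7.3 of \cite{BC16}. The first of these is also Conjecture 3.2 of \cite{BC13}.

\begin{remark}
The theorem does not extend to arbitrary shapes. For $N=5$, keep the first three rows and the entry $a_{4,2}$. A direct count gives $247$ restrictions of Gog triangles and $249$ restrictions of GOGAm triangles.
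\end{remark}

\subsection*{Magog pentagons}
We will see that it suffices to treat parameters with
\begin{equation}\label{eq:range}
\max(k,l)\le n\le k+l-1,\qquad n<N.
\end{equation}
Put $\kappa=\min(k,l)$ and $n_\sigma=\min(n+1-\sigma,\ k+l+1-2\sigma)$. An $(N,k,l,n)$ \emph{Magog pentagon} is a sequence of partitions $\lambda^1,\dots,\lambda^\kappa$ such that $\lambda^\sigma$ has at most $n_\sigma$ nonzero parts and
\begin{equation}\label{eq:Magog}
\lambda^{\sigma+1}_i\le\lambda^\sigma_{i+1}\quad(\sigma<\kappa,\ i\ge1),\qquad\qquad \lambda^1_i\le N-i\quad(1\le i\le n).
\end{equation}
This definition is symmetric in $k$ and $l$. We borrow the name from Gangl \cite{Gan}. He studied Magog trapezoids with a corner removed in connection with alternating sign triangles, and conjectured a comparison with certain Gog pentagons.

\begin{theoremintro}[Theorem \ref{th:bijection}]\label{th:B}
Under \eqref{eq:range}, there is an explicit piecewise-linear bijection from $(N,k,l,n)$ GOGAm pentagons to $(N,k,l,n)$ Magog pentagons. Hence there is an explicit bijection between $(N,k,l,n)$ and $(N,l,k,n)$ GOGAm pentagons.
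\end{theoremintro}

\begin{remark}
For $\max(k,l)=n$, Magog pentagons are the $(N-n,n,\kappa)$-Magog trapezoids of Krattenthaler \cite{Kra96}. We do not consider his statistics. Our comparison between Gog and Magog pentagons is not bijective.
\end{remark}

\subsection*{Outline of the paper}
Section \ref{sec:Littlewood} proves the Littlewood identities. Section \ref{sec:integrals} shows that the contour integrals we use are invariant under signed permutations. Section \ref{sec:paths} writes the partition functions of square ice and of non-intersecting paths in a half-space as such integrals. Section \ref{sec:LPP}, which can be read independently, proves Theorem \ref{th:B}. Section \ref{sec:count} proves Theorem \ref{th:A} and gives a Pfaffian formula for the number of pentagons.

\section{Littlewood identities}\label{sec:Littlewood}

\subsection{Notation}
We write $m_+=\max(m,0)$. For variables $x_1,\dots,x_k$, set
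\[
y_i=1-x_i,\qquad X_i=x_iy_i,\qquad T_i=1/X_i,\qquad t_i=(T_i-1)^3/T_i,
\]
and
\[
\gamma_{ij}=(1-y_ix_j)(1-y_iy_j)=x_i+y_i^2X_j,\qquad
\gamma'_{ij}=(1-x_ix_j)(1-x_iy_j)=y_i+x_i^2X_j.
\]
Let $\Gamma=\prod_{i<j}\gamma_{ij}$ and $\Delta=\prod_{i<j}(x_j-x_i)$. Since $\gamma_{ij}\gamma'_{ij}=X_i+X_j-3X_iX_j+X_i^2X_j^2$, we have
\begin{equation}\label{eq:tdiff}
t_i-t_j=(T_i-T_j)\,T_iT_j\,\gamma_{ij}\gamma'_{ij}.
\end{equation}

Let $W$ be the group generated by the permutations of the variables and the \emph{flips} $x_i\mapsto y_i$. Transpositions and flips have sign $-1$. Let $\AS$ and $\AS_W$ be the antisymmetrizers $f\mapsto\sum_g\operatorname{sgn}(g)\,gf$ over $S_k$ and over $W$. Note that $X_i,T_i,t_i$ are invariant under flips.

\subsection{A determinant and a Pfaffian}
In the next lemma the $t_i,u_i,u_i'$ are independent variables. Let $V_k(u)$ be the $k\times k$ determinant whose $i$th row consists of the first $k$ terms of
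\[
1,\ u_i,\ t_i,\ t_iu_i,\ t_i^2,\ t_i^2u_i,\ \dots,
\]
written from right to left. It does not change when a constant is added to all the $u_i$. Part (iii) is an identity of Okada \cite{Oka98}; we include a proof to fix the signs and to cover odd $k$.

\begin{lemma}\label{lem:V}
The following hold, where the smaller determinants are formed from the remaining indices.
\begin{enumerate}
\item[(i)] If $t_1=t_2$, then $V_k(u)=(u_1-u_2)\prod_{j>2}(t_j-t_1)\cdot V_{k-2}(u)$.
\item[(ii)] $V_k(u)=\prod_{j>1}(u_1-u_j)\cdot V_{k-1}(\hat u)$, where $\hat u_j=(t_j-t_1)/(u_j-u_1)$.
\item[(iii)] With the matrix bordered by a last column of ones when $k$ is odd,
\[
\Pf\left[\frac{(u_i-u_j)(u'_i-u'_j)}{t_i-t_j}\right]_{i<j}=\frac{V_k(u)V_k(u')}{\prod_{i<j}(t_i-t_j)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By unitriangular column operations we may replace every $t_i$ by $t_i-t_1$ and every $u_i$ by $u_i-u_1$. In case (i) the first two rows then vanish outside the last two columns, and the formula follows. For (ii), expand along the first row $(0,\dots,0,1)$ and take the factor $u_j-u_1$ out of row $j$.

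We prove (iii) by induction, the cases $k\le1$ being trivial. Both sides are antisymmetric in the indices. As functions of $t_1$ they have at most simple poles, at the points $t_j$. By (i), equality of the residues at $t_1=t_2$ is the identity of size $k-2$. Now let $t_1\to\infty$. For even $k$ both sides tend to zero. For odd $k$ they tend to the two sides of the identity of size $k-1$.
\end{proof}

We return to $t_i=(T_i-1)^3/T_i$ and define
\[
\Omega_k(\rho)=\frac{V_k(T-\rho X)}{\prod_{i<j}(t_i-t_j)}.
\]
This is a polynomial in $\rho$ of degree at most $k/2$, with $W$-invariant coefficients. For $u=T-\rho X$ we have $u_i-u_j=(T_i-T_j)(1+\rho X_iX_j)$. If $\rho=x_1/y_1^2$, then $1+\rho X_1X_j=\gamma'_{1j}/y_1$. In that case \eqref{eq:tdiff} gives $\hat u_j=T_j\gamma_{1j}/x_1=T_j+y_1^2/x_1$, and Lemma \ref{lem:V}(ii) yields
\begin{equation}\label{eq:special}
\Omega_k(x_1/y_1^2)=\Omega_{k-1}(0)\prod_{j>1}\frac{x_1X_j}{\gamma_{1j}},
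\end{equation}
where $\Omega_{k-1}$ is taken in the variables $x_2,\dots,x_k$.

\subsection{Sums with a frozen staircase}
For $0\le r\le k$, define the rational function
\begin{equation}\label{eq:L}
L_{k,r}=\prod_{j\le r}x_j^{j-1}y_j^{r-j}\sum_{r\le e_{r+1}<\dots<e_k}\ \prod_{j>r}x_j^{e_j}
\end{equation}
and the determinant
\[
D_{k,r}=\det\Big[x_i^{j-1}y_i^{k-j+(r+1-j)_+}\Big]_{i,j=1}^k.
\]

\begin{theorem}\label{th:Littlewood}
For $0\le r\le k$,
\begin{equation}\label{eq:Littlewood}
\AS\big[L_{k,r}/\Gamma\big]=\Omega_k(0)\,D_{k,r}\prod_{i=1}^kx_iT_i^k.
\end{equation}
\end{theorem}

For $r=0$ the left side is, up to a symmetric factor, a sum of Robbins polynomials that Fischer and H\"ongesberg \cite{FH25} evaluated as a Pfaffian; see also \cite{FG26}. The point of \eqref{eq:Littlewood} is that the staircase changes only the determinant $D_{k,r}$.

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Suppose first that $r\ge1$. Then
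\begin{equation}\label{eq:Lrec}
L_{k,r}=y_1^{r-1}\,x_2\cdots x_k\,L_{k-1,r-1}(x_2,\dots,x_k).
\end{equation}
Group the permutations by the variable $x_p$ placed first. The induction hypothesis and \eqref{eq:special} give
\[
\frac{\AS[L_{k,r}/\Gamma]}{\prod_ix_iT_i^k}
=\sum_{p=1}^k(-1)^{p-1}\,y_p^{k-1+r}\,\Omega_k(x_p/y_p^2)\ \Big(\prod_{j\ne p}x_j\Big)D_{k-1,r-1}\big((x_j)_{j\ne p}\big).
\]
The last two factors form the $(p,1)$ minor of $D_{k,r}$. So the right side is $D_{k,r}$ with its first column $y^{k-1+r}$ replaced by $y^{k-1+r}\Omega_k(x/y^2)$.

For $1\le d\le k/2$, the term $\rho^d$ of $\Omega_k(\rho)$ contributes a multiple of the column $x^dy^{k-1+r-2d}$. If $d\le r$, this is column $d+1$. If $d>r$, it is a polynomial of degree less than $k$ divisible by $x^r$, so it lies in the span of columns $r+1,\dots,k$. Only the constant term $\Omega_k(0)$ survives, which proves \eqref{eq:Littlewood} for $r\ge1$.

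For $r=0$, separating the terms with $e_1=0$ gives $L_{k,1}=(1-x_1\cdots x_k)L_{k,0}$. The determinants $D_{k,0}$ and $D_{k,1}$ share their last $k-1$ columns, which span the same space as $x,\dots,x^{k-1}$. Modulo this space their first columns are $1$ and $1+(-x)^k$. Hence $D_{k,1}=(1-x_1\cdots x_k)D_{k,0}$, and the case $r=0$ follows from the case $r=1$.
\end{proof}

For $M\ge r$, let $L^M_{k,r}$ be the sum \eqref{eq:L} restricted to exponents $e_j<M$. After antisymmetrization over $W$, this restriction has no effect.

\begin{proposition}\label{prop:bounded}
For $0\le r\le\min(k,M)$,
\[
\AS_W\Big[\frac{L^M_{k,r}}{\Gamma}\prod_ix_i^{-M-1}\Big]
=\Omega_k(0)\prod_iT_i^k\cdot\AS_W\Big[\prod_jx_j^{j-1-M}y_j^{k-j+(r+1-j)_+}\Big].
\]
\end{proposition}

\begin{proof}
By Theorem \ref{th:Littlewood}, the identity holds with $L_{k,r}$ in place of $L^M_{k,r}$. So we must show that
\[
\Xi(k,r,M)=\AS_W\Big[\frac{L_{k,r}-L^M_{k,r}}{\Gamma}\prod_ix_i^{-M-1}\Big]
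\]
vanishes. This is trivial for $k=0$. Let $k\ge1$ and use induction on $M$.

For $M=0$ we have $r=0$ and $L^0_{k,0}=0$. Also $D_{k,0}=\Delta$. Thus $\Xi(k,0,0)$ is an invariant function times the antisymmetrization of $\det[x_i^{j-1}]$ over all flips. This is zero, because the first column is constant.

Let $M\ge1$. For $r\ge1$, relation \eqref{eq:Lrec} also holds between $L^M_{k,r}$ and $L^{M-1}_{k-1,r-1}$. The product $\prod_{j>1}\gamma_{1j}$ is invariant under permutations and flips of $x_2,\dots,x_k$. Antisymmetrizing over these first produces the factor $\Xi(k-1,r-1,M-1)=0$. For $r=0$, we have $L^M_{k,0}=x_1\cdots x_kL^{M-1}_{k,0}+L^M_{k,1}$, and the same relation holds without the bounds. Hence $\Xi(k,0,M)=\Xi(k,0,M-1)+\Xi(k,1,M)=0$.
\end{proof}

\section{Contour integrals}\label{sec:integrals}

The use of $W$ to compare iterated residues goes back to Zeilberger \cite{Zei96}. Here we give a local criterion for the invariance of an integral under $W$.

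\subsection{Invariance under signed permutations}
Let $\varepsilon_i=10^{i-k-2}$, and fix $z$ with $0<|z-1|<\varepsilon_1/20$. Define
\[
\RR[f]=\oint_{|y_1|=\varepsilon_1}\!\!\cdots\oint_{|y_k|=\varepsilon_k}f\ \prod_i\frac{dy_i}{2\pi\mathbf i}.
\]
A rational function $f$ is \emph{admissible} if $f\prod_{i<j}\gamma_{ij}\gamma'_{ij}$ has poles only where some $x_i$ or $y_i$ equals $0$ or $1/z$. Such a function is regular on the torus of integration.

For $i<j$, the four factors of $\gamma_{ij}\gamma'_{ij}$ define four rational curves in the $(x_i,x_j)$-plane. Either coordinate parametrizes each of them. We mark a \emph{centre} and two \emph{ends} on each:
\[
\begin{array}{c|cccc}
\text{curve}&x_ix_j=1&x_iy_j=1&y_ix_j=1&y_iy_j=1\\ \hline
\text{centre}&(1,1)&(1,0)&(0,1)&(0,0)\\
\text{ends}&(0,\infty),(\infty,0)&(0,\infty),(\infty,1)&(1,\infty),(\infty,0)&(1,\infty),(\infty,1)
\end{array}
\]
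For generic values of the other variables, the residue of $f\,dx_i\wedge dx_j$ along such a curve is a rational $1$-form on the curve. We say that $f$ is \emph{tame along} the curve if all poles of this form are \emph{near the centre}, meaning within $\varepsilon_1/2$ of it in both coordinates. We say that $f$ is \emph{tame} if it is tame along all the curves and $f=O(x_i^{-2})$ as $x_i\to\infty$ for every $i$. The set of tame functions is stable under $W$.

Let $\pi_j$ exchange $x_j$ and $x_{j+1}$, and let $\tau$ be the flip of $x_k$.

\begin{lemma}\label{lem:moves}
Let $f$ be admissible.
\begin{enumerate}
\item[(i)] If $f$ is tame along $x_jx_{j+1}=1$, then $\RR[\pi_jf]=\RR[f]$.
\item[(ii)] Suppose that $f=O(x_k^{-2})$ and that, for every $i<k$, the residues along $y_ix_k=1$ and $y_iy_k=1$ have no pole in $|y_i|\le\varepsilon_i$. Then $\RR[\tau f]=\RR[f]$.
\item[(iii)] If $f$ is tame, then $\RR[gf]=\RR[f]$ for all $g\in W$.
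\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must exchange the radii of $y_j$ and $y_{j+1}$. Increase the radius of $y_j$ to $3\varepsilon_{j+1}$. The only pole crossed is $x_j=1/x_{j+1}$. Its residue integrates to zero over $|y_{j+1}|=\varepsilon_{j+1}$, since this circle encloses all poles of the residue form. The radii $(3\varepsilon_{j+1},\varepsilon_{j+1})$ can then be moved to $(\varepsilon_{j+1},\varepsilon_j)$ without crossing a pole.

(ii) Fix $x_1,\dots,x_{k-1}$ on their circles. Outside the two discs of radius $\varepsilon_k$ about $0$ and $1$, the only poles of $f\,dx_k$ are $1/y_i$ and $1-1/y_i$ for $i<k$. By assumption, each of their residues integrates to zero in $y_i$. So the integrals of $f\,dx_k$ around the two discs add up to zero after integration in the other variables. These two contributions are $\RR[\tau f]$ and $-\RR[f]$.

(iii) The $\pi_j$ and $\tau$ generate $W$.
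\end{proof}

\subsection{Two integrands}
From now on $\rho=z^2-z$ and $u_i=T_i-\rho X_i$. Put
\[
\varphi_i=\frac{x_i}{1-zx_i}-\frac{y_i}{1-zy_i}=\frac{x_i-y_i}{1-z+z^2X_i},
\qquad \Phi=V_k(u)\prod_i\varphi_i.
\]
The function $\Phi$ is antisymmetric under $W$. The integrands for square ice and for non-intersecting paths will be
\begin{equation}\label{eq:f}
f_1=\Phi/\Gamma\qquad\text{and}\qquad f_0=\Phi\,\Omega_k(0).
\end{equation}
By Lemma \ref{lem:V}(iii) and \eqref{eq:tdiff},
\begin{equation}\label{eq:Pf}
f_0=\Pf[A_{ij}]_{i<j},\qquad
A_{ij}=\varphi_i\varphi_j\frac{(X_j-X_i)(1+\rho X_iX_j)}{\gamma_{ij}\gamma'_{ij}},
\end{equation}
with an extra column $A_{i,k+1}=\varphi_i$ when $k$ is odd. The same function $\Omega_k(0)$ thus occurs in the interacting sum \eqref{eq:Littlewood} and in a free-fermionic Pfaffian. It plays the role of the common Pfaffian in \cite{BBCW18}.

\begin{lemma}\label{lem:orders}
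The functions $f_0$ and $f_1$ are admissible, and are $O(x_i^{-1})$ in each variable. For $i<j$, the function $f_1$ has no pole along $x_ix_j=1$ or $x_iy_j=1$. The residue of $f_0$ or $f_1$ along any curve has poles only near the centre and at the ends. The poles at the ends are at most simple, except that $f_1$ may give a double pole at $(x_i,x_j)=(1,\infty)$.
\end{lemma}

\begin{proof}
Admissibility and the statement about the curves are clear from \eqref{eq:f} and \eqref{eq:Pf}. As $x_i\to\infty$, both $\varphi_i$ and $A_{ij}$ are $O(x_i^{-1})$. Moreover $V_k(u)=O(x_i^{2\lfloor k/2\rfloor})$, while $\Gamma$ has degree $2k-2$ in $x_i$. This proves the decay.

Parametrize the curve $y_ix_j=1$ or $y_iy_j=1$ by $x=x_i$, and put $y=1-x$. On either curve $X_j=-x/y^2$, and substitution gives
\[
\chi:=\frac{X_iX_j(1+\rho X_iX_j)}{(1-z+z^2X_i)(1-z+z^2X_j)}=\frac{x^2}{(1-zy)(z-y)}.
\]
The poles of $\chi$ are near the centre $x=0$. Using $(x_j-y_j)\,dx_j=-dX_j$, we find that the residues of $A_{ij}$ and of $\varphi_i\varphi_j(u_i-u_j)/\gamma_{ij}$ are, up to sign,
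\begin{equation}\label{eq:forms}
\chi\,\frac{1+y}{xy}\,dx
\qquad\text{and}\qquad
\chi\,\frac{(x-y)(1+y^3)}{x^3y^2}\,dx.
\end{equation}
The first form has at most simple poles at the ends $x=1$ and $x=\infty$. The residue of $f_0$ is this form times a function of the other variables. Flips carry these two curves to the other two, so the claim for $f_0$ follows.

The second form has at most a double pole at $x=1$ and a simple pole at $x=\infty$. On the curve we have $t_i=t_j$. By Lemma \ref{lem:V}(i), the residue of $f_1$ is the second form times a function of the other variables times
\[
\prod_{m\ne i,j}\frac{t_m-t_i}{\gamma_{\{i,m\}}\gamma_{\{j,m\}}},
\]
where the braces mean that the indices are put in increasing order. It remains to show that each factor is regular away from the centre.

At an end, the numerator and one of the two $\gamma$'s have double poles, while the other $\gamma$ is finite and nonzero. Elsewhere, each $\gamma$ has two simple zeros, and the numerator vanishes at them by \eqref{eq:tdiff}. These four zeros are distinct for generic $x_m$. Indeed, suppose that $\gamma_{ab}=\gamma_{ad}=\gamma_{bd}=0$ with $a<b<d$. Then $X_b=X_d=-x_b/y_b^2$, which confines all three variables to a finite set.
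\end{proof}

\section{Square ice and non-intersecting paths in a half-space}\label{sec:paths}

\subsection{The two models}
Fix integers $0\le s_1\le\dots\le s_k$ and $q_1>\dots>q_k\ge s_k$, and let $\theta\in\{0,1\}$.

\begin{definition}
A \emph{configuration} is a sequence of integer vectors $p^{(0)},\dots,p^{(s_k)}$ such that
\[
p^{(i)}_1>\dots>p^{(i)}_k\ge i,\qquad
p^{(i+1)}_{j+1}+1-\theta\le p^{(i)}_j\le p^{(i+1)}_j,\qquad
p^{(i)}_j=q_j\ \text{ for } i\ge s_j,
\]
each inequality being imposed whenever its terms are defined. Let $\ZZ_\theta(s,q)$ be the sum of the weights $\omega_\theta(p^{(0)})$ over all configurations, where
\[
\omega_0(p)=z^{p_1-p_2+p_3-\dots\pm p_k-\lfloor k/2\rfloor},\qquad
\omega_1(p)=\sum z^{-\mathrm{apex}}.
\]
The last sum is over monotone triangles with last row $(-p_1,\dots,-p_k)$, that is, over interlacing triangles of integers with strictly increasing rows.
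\end{definition}

We think of $p_j^{(i)}$ as the position of path $j$ at time $i$. The wall is at position $i$, and path $j$ is frozen from time $s_j$ on. For $\theta=1$ the paths are those of square ice. For $\theta=0$ they are non-intersecting.

We use the following specialization of \cite[Theorem 3.1]{FS23}. For integers $e_1<\dots<e_k$, the sum of $\zeta^{\mathrm{apex}}$ over monotone triangles with last row $e$ is the value at $x=(\zeta,1,\dots,1)$ of the symmetric Laurent polynomial
\begin{equation}\label{eq:Robbins}
\frac1\Delta\,\AS\Big[\prod_ix_i^{e_i}\prod_{i<j}(1-x_iy_j)\Big].
\end{equation}

\subsection{Integral formula}
Put $h_j=x_j^{-q_j-2}y_j^{-s_j}$. The next proof is a coordinate Bethe ansatz computation. The powers of $y_j$ correspond to the difference operators that truncate monotone triangles in \cite{Fis18}.

\begin{proposition}\label{prop:paths}
For $\theta\in\{0,1\}$ we have $\ZZ_\theta(s,q)=\RR[f_\theta\,h_1\cdots h_k]$.
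\end{proposition}

\begin{proof}
We use induction on $s_k$.

\smallskip
\emph{Step 1: $s_k=0$ and $\theta=1$.} The function $h=\prod_jx_j^{-q_j-2}/\Gamma$ is holomorphic when all $|y_j|\le\varepsilon_k$. In such a disc, $\varphi$ has only a simple pole at $x=1/z$, with residue $z^{-2}$ in the variable $y$. At $y=0$ we have $\varphi=1/(1-z)$, $u\sim y^{-1}$ and $t\sim y^{-2}$. Hence, up to holomorphic terms and unitriangular column operations, the columns of the determinant $\Phi$ are
\[
\frac{y^{1-k}}{1-z},\ \dots,\ \frac{y^{-1}}{1-z},\ \frac{z^{-2}}{y-1+1/z}.
\]
So $\RR[\Phi h]$ is $z^{-2}(1-z)^{1-k}$ times the coefficient of $y_1^{k-2}y_2^{k-3}\cdots y_{k-1}^0$ in $\AS[h]$ at $x_k=1/z$. Writing $\AS[h]=\Delta H$, we get
\[
\RR[\Phi h]=z^{-k-1}H(1,\dots,1,1/z).
\]
Now $H$ is \eqref{eq:Robbins} with $e=-q$, divided by
\[
\prod_ix_i^2\prod_{i<j}(1-x_iy_j)(1-y_ix_j)(1-y_iy_j).
\]
This product equals $z^{-k-1}$ at $(1,\dots,1,1/z)$. Therefore $\RR[\Phi h]=\omega_1(q)$.

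\smallskip
\emph{Step 2: $s_k=0$ and $\theta=0$.} The Pfaffian \eqref{eq:Pf} can be integrated entry by entry. The integral of $\varphi_ih_i$ is $z^{q_i}$. For $i<j$ and $|y_j|=\varepsilon_j$, the only pole of $A_{ij}$ in $|y_i|\le\varepsilon_i$ is $x_i=1/z$. There
\[
\frac{A_{ij}}{\varphi_i}=\frac{z(x_j-y_j)}{(z-x_j)(z-y_j)}.
\]
Taking the residue at $x_j=z$, we find that $A_{ij}h_ih_j$ integrates to $z^{q_i-q_j-1}$. Since $\Pf[\alpha_i\beta_j]_{i<j}=\alpha_1\beta_2\alpha_3\beta_4\cdots$, the result is $\omega_0(q)$.

\smallskip
\emph{Step 3: $m:=s_k\ge1$.} Let $j_0$ be the least index with $s_{j_0}=m$, and put $s'_j=\min(s_j,m-1)$. Summing over the positions at time $m-1$ gives
\[
\ZZ_\theta(s,q)=\sum\ZZ_\theta\big(s',(q_1,\dots,q_{j_0-1},p_{j_0},\dots,p_k)\big).
\]
The sum is over $p_{j_0}>\dots>p_k\ge m-1$ with $p_j\le q_j$, and with $p_j\ge q_{j+1}+1-\theta$ for $j<k$.

For $j\ge j_0$ and $b\in\{q_j,q_j-1\}$, let $\Sigma_j(b)$ be the sum of $\prod_{i\ge j}x_i^{-p_i-1}$ over $(p_j,\dots,p_k)$ subject to these conditions and to $p_j\le b$. Put
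\[
F=f_\theta\prod_ix_i^{-1}y_i^{-s'_i},\qquad K_j=\prod_{i>j}x_i^{-q_i-1}y_i^{-1}.
\]
We claim that
\begin{equation}\label{eq:telescope}
\Sigma_j(b)\equiv x_j^{-b-1}y_j^{-1}K_j.
\end{equation}
Here $\equiv$ means that the two sides have the same integral $\RR$ after multiplication by $F$ and by any Laurent monomial in $x_1,\dots,x_{j-1}$. By the induction hypothesis, the case $j=j_0$, $b=q_{j_0}$ is the proposition. We prove \eqref{eq:telescope} by descending induction on $j$.

First, $\Sigma_k(b)=(x_k^{-b-1}-x_k^{1-m})/y_k$. The second term leads to the integrand $f_\theta T_k^m\prod_{i<k}y_i^{-s'_i}$, times a monomial in $x_1,\dots,x_{k-1}$. This integrand is odd under $\tau$ and is $O(x_k^{-2})$. By Lemma \ref{lem:orders}, its residues have order at least $-2+2m-(m-1)\ge0$ at $(x_i,x_k)=(1,\infty)$, and have no other pole in $|y_i|\le\varepsilon_i$. Its integral vanishes by Lemma \ref{lem:moves}(ii).

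Next let $j<k$ and $e=q_{j+1}$. Separating the term $p_j=e$, we get
\begin{align*}
\Sigma_j(b)&=\frac{x_j^{-b-1}-x_j^{-e-1}}{y_j}\,\Sigma_{j+1}(e)+\theta\,x_j^{-e-1}\,\Sigma_{j+1}(e-1)\\
&\equiv\frac{x_j^{-b-1}}{y_j}K_j-(1-\theta y_jx_{j+1})\frac{(x_jx_{j+1})^{-e-1}}{y_jy_{j+1}}K_{j+1}.
\end{align*}
The last term leads to the integrand
\[
f_\theta\,(1-\theta y_jx_{j+1})\,(x_jx_{j+1})^{-e-2}(y_jy_{j+1})^{-m},
\]
times a function of the other variables. It is odd under $\pi_j$. For $\theta=1$ it has no pole along $x_jx_{j+1}=1$. For $\theta=0$ it is tame along that curve, because $(y_jy_{j+1})^{-m}$ vanishes at both ends. Its integral vanishes by Lemma \ref{lem:moves}(i).
\end{proof}

\begin{lemma}\label{lem:tame}
The function $f_1h_1\cdots h_k$ is tame. If $q_i+s_i>q_1$ for all $i$, then $f_0h_1\cdots h_k$ is tame.
\end{lemma}

\begin{proof}
The orders of $h_j$ at $0$, $1$ and $\infty$ are $-q_j-2$, $-s_j$ and $q_j+s_j+2$. This gives the decay at infinity, and by Lemma \ref{lem:orders} only the ends remain to be checked. At an end with $x_i=\infty$ and $x_j=1$, the order of $h_ih_j$ is $q_i+s_i+2-s_j\ge2$. At an end with $x_i=\infty$ and $x_j=0$, it is $q_i+s_i-q_j$. For $f_0$ this is positive by assumption. For $f_1$ such an end occurs only with $i<j$, and then $q_i>q_j$.
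\end{proof}

\section{GOGAm pentagons and last passage percolation}\label{sec:LPP}

\subsection{Last passage times}
For a Gelfand--Tsetlin triangle $a$ of size $N$ and $1\le i\le N$, it is known \cite{KB96,BC12} that
\begin{equation}\label{eq:Schutz}
(Sa)_{N+1-i,N+1-i}=\max_{N=c_1>\dots>c_i\ge1}\Big[a_{c_i+i-1,c_i}+\sum_{j<i}\big(a_{c_j+j-1,c_j}-a_{c_{j+1}+j-1,c_{j+1}}\big)\Big].
\end{equation}
Put $B_{j,c}=a_{j+c-1,c}-1$. The Gelfand--Tsetlin inequalities say that $B$ is \emph{monotone}: nonnegative, weakly increasing in $c$ and weakly decreasing in $j$. Its \emph{increments} are $w_{j,c}=B_{j,c}-B_{j,c-1}$, where $B_{j,0}=0$. We set $w=0$ outside the triangle.

A \emph{path} is a finite sequence of cells of $\mathbb Z_{>0}^2$ with steps $(j,c)\to(j,c+1)$ and $(j,c)\to(j-1,c+1)$. Let $G_i(B)$ be the largest sum of increments along a path starting at $(i,1)$. A path that leaves the triangle never returns, and a path inside it can be continued to $(1,N)$. So the right side of \eqref{eq:Schutz} is $1+G_i(B)$. Thus $a$ is a GOGAm triangle if and only if
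\begin{equation}\label{eq:GOGAm}
G_i(B)\le N-i\qquad(1\le i\le N).
\end{equation}

In these coordinates the pentagon is the Young diagram $\{j\le l,\ c\le k,\ j+c\le n+1\}$. Let $\BB(k,l,n)$ be the set of monotone integer arrays on $\mathbb Z_{>0}^2$ whose increments vanish outside this diagram. A monotone array on the diagram has exactly one extension in $\BB(k,l,n)$. Among all monotone extensions, this one has the smallest increments, and hence the smallest $G_i$. Therefore \emph{GOGAm pentagons are identified with the elements of $\BB(k,l,n)$ that satisfy \eqref{eq:GOGAm}}.

\subsection{Removing one layer}
The map $w\mapsto\tilde w$ below is one step of the matrix-ball construction \cite[Chapter 4]{Ful97}. The point of the lemma is that column $k$ of $\tilde w$ can be discarded.

\begin{lemma}\label{lem:peel}
Let $k,l,n\ge1$ and $n\le k+l-1$. There is a bijection $B\mapsto(\lambda,B')$ from $\BB(k,l,n)$ to the set of pairs in which $\lambda$ is a partition with at most $n$ nonzero parts, $B'\in\BB(k-1,l-1,n-1)$, and $G_i(B')\le\lambda_{i+1}$ for all $i$. It satisfies $\lambda_i=G_i(B)$. Moreover, $B_{1,1}=\lambda_1-\lambda_2+B'_{1,1}$ if $k\ge2$, and $B_{1,1}=\lambda_1$ if $k=1$.
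\end{lemma}

\begin{proof}
Let $\nu=\{c\le k,\ j+c\le n+1\}$ and $\nu'=\{c\le k-1,\ j+c\le n\}$. We start from an arbitrary array $w$ of nonnegative integers supported on $\nu$, with partial row sums $B$. Monotonicity in $j$ and the bound $l$ will be imposed afterwards.

\smallskip
\emph{Step 1: a change of variables.} Let $\Pi_{j,c}$ be the largest sum of $w$ along a path from $(j,c)$, and let $\Pi_{0,c}=0$. Then
\[
w_{j,c}=\Pi_{j,c}-\max(\Pi_{j,c+1},\Pi_{j-1,c+1}).
\]
Define
\[
\lambda_j=\Pi_{j,1},\qquad \tilde w_{j,c}=\min(\Pi_{j,c},\Pi_{j+1,c})-\Pi_{j,c+1}.
\]
The map $w\mapsto\Pi$ is a bijection onto the nonnegative integer arrays supported on $\nu$ with $\tilde w\ge0$. Note that $\tilde w_{j,c}=0$ for $j+c>n$.

Let $w'$ equal $\tilde w$ on $\nu'$ and zero elsewhere. Let $\tilde B$ and $B'$ be the partial row sums of $\tilde w$ and $w'$; they agree for $c\le k-1$. Since $(j,c+1)\in\nu$ exactly when $(j,c)\in\nu'$, the array $\Pi$ is recovered from $(\lambda,w')$ by
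\[
\Pi_{j,c+1}=\min(\Pi_{j,c},\Pi_{j+1,c})-w'_{j,c},\qquad (j,c)\in\nu'.
\]
Suppose that $\lambda$ is weakly decreasing. Then this recursion says that $\Pi_{j,c+1}$ is the minimum of $\lambda_{i+1}-\sum w'$ over all $i$ and all paths from $(i,1)$ to $(j,c)$. So a partition $\lambda$ with at most $n$ parts and an array $w'\ge0$ on $\nu'$ come from some $w$ if and only if $G_i(B')\le\lambda_{i+1}$ for all $i$. That $w$ is unique.

\smallskip
\emph{Step 2: monotonicity.} Let $\delta_{j,c}=\Pi_{j+1,c}-\Pi_{j,c}$ and $\delta^\pm=(\pm\delta)_+$. The definitions give
\begin{equation}\label{eq:ww}
\tilde w_{j,c}-w_{j+1,c}=\delta^+_{j,c+1}-\delta^+_{j,c},\qquad
w_{j,c}-\tilde w_{j,c}=\delta^-_{j,c}-\delta^-_{j-1,c+1}.
\end{equation}
For $j\ge1$ and $c\ge0$, put $E_{j,c}=B_{j,c}-B_{j+1,c}-\delta^+_{j,c+1}$. By \eqref{eq:ww},
\begin{equation}\label{eq:E}
E_{j,0}=-(\lambda_{j+1}-\lambda_j)_+,\qquad
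E_{j,c}-E_{j,c-1}=\delta^-_{j,c}-\delta^-_{j-1,c+1}.
\end{equation}
If $\lambda$ is weakly decreasing, summing the first relation in \eqref{eq:ww} also gives
\begin{equation}\label{eq:Btilde}
\tilde B_{j,c}=B_{j+1,c}+\delta^+_{j,c+1},\qquad
\tilde B_{j-1,c}-\tilde B_{j,c}=E_{j,c}+\delta^+_{j-1,c+1}\quad(j\ge2).
\end{equation}
We claim that the following are equivalent:
\begin{enumerate}
\item[(a)] $B$ is monotone;
\item[(b)] $E_{j,c}\ge0$ for all $j\ge1$ and $c\ge0$;
\item[(c)] $\lambda$ is weakly decreasing and $B'$ is monotone.
\end{enumerate}
Clearly (b) implies (a). It implies (c) by \eqref{eq:E} and \eqref{eq:Btilde}.

Assume (a). Then $E_{j,c}\ge0$ for large $c$, and we descend in $c$. If $\delta_{j,c}\le0$, then $E_{j,c-1}=B_{j,c-1}-B_{j+1,c-1}\ge0$. Otherwise $E_{j,c-1}\ge E_{j,c}$ by \eqref{eq:E}. This proves (b).

Assume (c). Then $E_{j,0}=0$, and we ascend in $c$. If $\delta_{j-1,c+1}\ge0$, then $E_{j,c}\ge E_{j,c-1}$ by \eqref{eq:E}. Otherwise $\Pi_{j-1,c+1}>0$, which forces $j\ge2$ and $c\le k-1$. Then \eqref{eq:Btilde} gives $E_{j,c}=B'_{j-1,c}-B'_{j,c}\ge0$. This proves (b).

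\smallskip
\emph{Step 3: the number of rows.} Assume (a)--(c). By \eqref{eq:Btilde}, $\tilde B_{l,c}=B_{l+1,c}$ for large $c$. So $B$ has at most $l$ nonzero rows if and only if row $l$ of $\tilde w$ vanishes. Since $n\le k+l-1$, we have $\tilde w_{l,c}=0$ for $c\ge k$. The condition therefore says that row $l$ of $B'$ vanishes, that is, $B'\in\BB(k-1,l-1,n-1)$.

Finally, $B_{1,1}=\lambda_1-\Pi_{1,2}$. Here $\Pi_{1,2}=\lambda_2-B'_{1,1}$ if $k\ge2$, and $\Pi_{1,2}=0$ if $k=1$.
\end{proof}

For a Magog pentagon, put $\lambda^0_2=N-1$. For $J\subseteq\{1,\dots,\kappa\}$, define
\[
\xi_J=\sum_{\sigma\in J}(\lambda^{\sigma-1}_2-\lambda^\sigma_1)+\sum_{\sigma\notin J}(\lambda^\sigma_1-\lambda^\sigma_2).
\]
When the other parts are fixed, the first parts $\lambda^\sigma_1$ range independently over the intervals $[\lambda^\sigma_2,\lambda^{\sigma-1}_2]$. Reflecting them in these intervals shows that \emph{the distribution of $\xi_J$ does not depend on $J$}. We denote its generating polynomial by $\mathcal M(z)$. It is symmetric in $k$ and $l$.

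\begin{theorem}\label{th:bijection}
Assume \eqref{eq:range}. Applying Lemma \ref{lem:peel} $\kappa$ times gives a bijection from GOGAm pentagons to Magog pentagons. Under this bijection,
\[
N-a_{1,1}=\xi_{\{1,\dots,\kappa\}}\quad\text{if }k\le l,\qquad\qquad
a_{1,1}-1=\xi_\varnothing\quad\text{if }k>l.
\]
\end{theorem}

\begin{proof}
The set $\BB(k,l,n)$ does not change when $n$ is replaced by $\min(n,k+l-1)$. So at step $\sigma$ we may apply the lemma with parameters $(k+1-\sigma,\,l+1-\sigma,\,n_\sigma)$. Call the resulting partition $\lambda^\sigma$. After $\kappa$ steps the remaining array is zero.

The conditions $G_i(B')\le\lambda_{i+1}$ become the first family of inequalities in \eqref{eq:Magog}. Since $\lambda^1_i=G_i(B)$, condition \eqref{eq:GOGAm} becomes the second. By the last statement of the lemma, $a_{1,1}-1=B_{1,1}$ equals $\sum_{\sigma\le k}\lambda^\sigma_1-\sum_{\sigma<k}\lambda^\sigma_2$ if $k\le l$, and $\sum_{\sigma\le l}(\lambda^\sigma_1-\lambda^\sigma_2)$ if $k>l$.
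\end{proof}

\begin{remark}
For $n=k+l-1$, the iteration maps plane partitions of rectangular shape to plane partitions of shifted trapezoidal shape, and it preserves the largest entry. The corresponding equality of numbers is due to Proctor \cite{Pro83}. Bijections were given in \cite{HPPW20} and, in piecewise-linear form, in \cite{JL23}. What we need in addition is that all the last passage times are carried over.
\end{remark}

\section{Enumeration of pentagons}\label{sec:count}

\begin{theorem}\label{th:Gog}
Assume \eqref{eq:range} and $k\le l$. Then the sum of $z^{N-a_{1,1}}$ over all $(N,k,l,n)$ Gog pentagons equals $\mathcal M(z)$.
\end{theorem}

\begin{proof}
Both sides are polynomials, so we may take $z$ as in Section \ref{sec:integrals}. Put $r=n-l$ and $M=N-n+k$. Then $0\le r<k<M$ and $r\le n-k$.

\smallskip
\emph{Step 1: Gog pentagons.} Every Gog triangle satisfies $c\le a_{i,c}\le N-i+c$. It remains a Gog triangle if we set $a_{i,c}=c$ for all $i\ge l+c$. So a Gog pentagon determines an array $(a_{i,c})_{i\le n,\,c\le k}$ of positive integers with interlacing, strictly increasing rows such that
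\[
a_{i,k}\le N-i+k\quad(k\le i\le n),\qquad\qquad a_{i,c}=c\quad(i\ge l+c).
\]
Conversely, every such array extends to a Gog triangle. Put $a_{i,c}=N-i+c$ for $k<c\le i\le n$, and form each later row by inserting a missing element of $\{1,\dots,N\}$ into the previous one.

The substitution $p^{(i)}_j=N-a_{k+i,j}$ turns rows $k,\dots,n$ of these arrays into configurations with $\theta=1$. The parameters are
\[
s_j=n-k-(r-j)_+,\qquad q_j=N-1-e_j,
\]
where $e_j=j-1$ for $j\le r$, and $r\le e_{r+1}<\dots<e_k<M$ are arbitrary. The sum of $z^{N-a_{1,1}}$ over the first $k-1$ rows is $\omega_1(p^{(0)})$. By Proposition \ref{prop:paths}, the generating polynomial of Gog pentagons is $\RR[F_1]$, where
\[
F_1=\Phi\prod_iT_i^{n-k}\cdot\frac{L^M_{k,r}}{\Gamma}\prod_ix_i^{-M-1}.
\]
By Lemma \ref{lem:tame}, $F_1$ is a finite sum of tame functions.

\smallskip
\emph{Step 2: Magog pentagons.} Put $p^{(i)}_j=N+k-1-j-\lambda^{k+1-j}_{i+1}$. This turns Magog pentagons into the configurations with $\theta=0$ and
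\begin{equation}\label{eq:sq}
s_j=n_{k+1-j}=n-k+j-(r+1-j)_+,\qquad q_j=N+k-1-j.
\end{equation}
Here $q_k=N-1\ge n=s_k$, as required. With $\sigma=k+1-j$ and $j<k$,
\[
p^{(0)}_j-p^{(0)}_{j+1}-1=(\lambda^{\sigma-1}_1-\lambda^{\sigma-1}_2)+(\lambda^{\sigma-1}_2-\lambda^\sigma_1),
\qquad p^{(0)}_k=\lambda^0_2-\lambda^1_1.
\]
So $\omega_0(p^{(0)})=z^{\xi_J}$ for $J=\{k,k-2,\dots\}$. By Proposition \ref{prop:paths}, $\mathcal M(z)=\RR[F_0]$, where
\[
F_0=\Phi\,\Omega_k(0)\prod_iT_i^n\cdot\prod_jx_j^{j-1-M}y_j^{k-j+(r+1-j)_+}.
\]
Since $q_i+s_i-q_1\ge n-k-r+1>0$, the function $F_0$ is tame by Lemma \ref{lem:tame}.

\smallskip
\emph{Step 3: comparison.} Since $\Phi$ is antisymmetric under $W$, Proposition \ref{prop:bounded} says that $\sum_{g\in W}gF_1=\sum_{g\in W}gF_0$. Lemma \ref{lem:moves}(iii) now gives $\RR[F_1]=\RR[F_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The case $N=1$ is trivial, so let $N\ge2$. Row $N$ of a Gog triangle is fixed. In a GOGAm triangle, the condition $G_N\le0$ forces $w_{j,c}=0$ for $j+c=N+1$. That is, $a_{N,1}=1$ and $a_{N,c}=a_{N-1,c-1}$ for $c\ge2$. In both families, the entries of a pentagon in row $N$ are therefore determined by its other entries, and we may assume $n<N$. Replace $k$ and $l$ by $\min(k,n)$ and $\min(l,n)$, and then $n$ by $\min(n,k+l-1)$. This does not change the shape, and now \eqref{eq:range} holds.

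If $k\le l$, Theorems \ref{th:bijection} and \ref{th:Gog} show that $N-a_{1,1}$ has generating polynomial $\mathcal M(z)$ on both families.

Let $k>l$. The reflection $a_{i,c}\mapsto N+1-a_{i,i+1-c}$ of Gog triangles exchanges $k$ with $l$, and $N-a_{1,1}$ with $a_{1,1}-1$. By Theorem \ref{th:Gog}, the statistic $a_{1,1}-1$ has generating polynomial $\mathcal M(z)$ on Gog pentagons. By Theorem \ref{th:bijection}, the same holds on GOGAm pentagons.
\end{proof}

\begin{remark}
Under the assumptions of Theorem \ref{th:Gog}, let $h_j=x_j^{-q_j-2}y_j^{-s_j}$ with $s,q$ as in \eqref{eq:sq}. Then \eqref{eq:Pf} gives
\[
\mathcal M(z)=\Pf\left[\frac{1}{(2\pi\mathbf i)^2}\oint_{|y_i|=\varepsilon_i}\oint_{|y_j|=\varepsilon_j}A_{ij}\,h_ih_j\,dy_j\,dy_i\right]_{i<j}.
\]
For odd $k$ the matrix is bordered by the column $\frac1{2\pi\mathbf i}\oint\varphi_ih_i\,dy_i$. By continuity the formula also holds at $z=1$. For example, it gives $184$ pentagons of each kind for $(N,k,l,n)=(5,2,3,4)$.
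\end{remark}

\end{document}
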